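\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmTT}{Theorem TT}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problemPR}{Problem PR}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dfc}{\operatorname{def}}

\begin{document}

\title{A Characterization of Removable Sets for Convex Functions}
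\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26B25, 52A20, 03E15}
\keywords{Locally convex function, $c$-removable set, intervally thin set, martingale, complete coanalytic set, Borel basis}

\begin{abstract}
A closed set $A\subset\R^d$ is $c$-removable if all continuous functions on $\R^d$ that are locally convex off $A$ are convex. Pokorn\'y and Rmoutil [{\it J. Math. Anal. Appl.} {\bf 415} (2014)] asked for a characterization of these sets. We give one for arbitrary closed sets in every dimension. Removability is equivalent to each of the following: every segment can be imitated by finite trees of segments missing $A$; an infinitesimal condition on such trees holds at the points of $A$; all continuous functions that are locally convex off $A$ have one-sided directional derivatives. We also prove that no criterion of a more customary kind exists. The compact $c$-removable sets form a complete coanalytic $\sigma$-ideal without a Borel basis, and the only smooth diffeomorphisms of $\R^d$ preserving $c$-removability are the affine ones.
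\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq2$. For a closed set $A\subset\R^d$ we write $\CC_A$ for the set of continuous functions on $\R^d$ that are locally convex on $\R^d\setminus A$. Following Pokorn\'y and Rmoutil \cite{PR}, we call $A$ \emph{$c$-removable} if all members of $\CC_A$ are convex. Our subject is the first and most general of the questions with which \cite{PR} ends.

\begin{problemPR}
Characterize the $c$-removable subsets of $\R^d$.
\end{problemPR}

The question goes back to Pasqualini \cite{Pa}, who claimed that a topological condition (in the plane, total disconnectedness) is sufficient. This was refuted by Pokorn\'y \cite{P}. A correct sufficient condition is due to Jacek and J\'ozef Tabor \cite{TT}. They call $A$ \emph{intervally thin} if every segment can be made disjoint from $A$ by an arbitrarily small change of its endpoints, and they prove the following.

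\begin{thmTT}
If $A$ is a closed intervally thin subset of an open set $U\subset\R^d$, then each locally convex function on $U\setminus A$ extends to a locally convex function on $U$.
\end{thmTT}

Interval thinness is not necessary. By \cite[Theorem~1]{PR}, for a compact set of $\sigma$-finite $(d-1)$-dimensional Hausdorff measure it is enough to require it in $d$ independent directions. The closest later result known to us is that of S.~and \.Z.~Dinew \cite{DD}: a subharmonic function which is plurisubharmonic off a closed Lebesgue null set is plurisubharmonic. Applied to $f(\operatorname{Re}z)$, it allows one to assume in \cite[Theorem~1]{PR} only that the set is null. Some assumption on size is needed there, as products of closed sets of positive measure in $\R^2$ are never $c$-removable \cite[Theorem~2]{PR}.

To obtain a condition that is both necessary and sufficient, we replace single segments by trees of segments. By a \emph{gauge} we mean a continuous non-decreasing concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

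\begin{definition}
Let $\Sigma$ be a non-empty finite set of finite $0$--$1$ words which contains all initial parts of its members, and which contains $s0$ if and only if it contains $s1$. Call $s\in\Sigma$ \emph{inner} if $s0\in\Sigma$, and \emph{terminal} otherwise. A \emph{tree in $U\subset\R^d$} is a family $T=(x_s)_{s\in\Sigma}$ of points of $U$. Its \emph{root} is $x_\emptyset$, and its \emph{branches} are the segments $[x_{s0},x_{s1}]$ with $s$ inner. It \emph{avoids} $A$ if no branch meets $A$. We put
$$
\mu_T:=\sum_{s\text{ terminal}}2^{-|s|}\delta_{x_s},\qquad
\dfc_\omega(T):=\sum_{s\text{ inner}}2^{-|s|}\,\omega\Big(\Big|x_s-\frac{x_{s0}+x_{s1}}2\Big|\Big).
$$
Given $A$, we say that a set $S$ is \emph{$\kappa$-accessible from $x$ inside $U$} if for every gauge $\omega$ and every $\delta>0$ there is a tree $T$ in $U$ with root $x$ which avoids $A$ and satisfies $\dfc_\omega(T)<\delta$ and $\mu_T(S)\geq\kappa$.
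\end{definition}

One can picture a unit mass placed at the root. It repeatedly hops to the midpoint of a branch and splits evenly between the two endpoints, and $\mu_T$ is its final distribution. The hops may cross $A$, and the \emph{defect} $\dfc_\omega(T)$ is their price. Write $H(x,v,t):=\{y:\langle y-x,v\rangle>t\}$.

\begin{definition}
Let $A\subset\R^d$ be closed.
\begin{enumerate}[(1)]
\item $A$ is \emph{arboreally thin} if for all $x,y\in\R^d$ and $\eps\in(0,1)$ the set $B(x,\eps)\cup B(y,\eps)$ is $(1-\eps)$-accessible from $\frac{x+y}2$ inside the open $\eps$-neighbourhood of $[x,y]$.
\item A point $x$ is \emph{free} if there are $\kappa>0$ and arbitrarily small $r>0$ such that all the half-spaces $H(x,v,\kappa r)$, $v\in S^{d-1}$, are $\kappa$-accessible from $x$ inside $B(x,r)$.
\item A point $x$ is \emph{passable} if for each $v\in S^{d-1}$ there is $\kappa>0$ with this property: for every $\eps>0$ there is $r\in(0,\eps)$ such that $H(x,v,\kappa r)$ is $\kappa$-accessible from $x$ inside the tube $\{y\in B(x,r):\dist(y,x+\R v)<\eps r\}$.
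\end{enumerate}
\end{definition}

Our answer to Problem PR is as follows.

\begin{thm1}
For a closed set $A\subset\R^d$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $A$ is $c$-removable.
\item $A$ is arboreally thin.
\item Every point of $A$ is free, and Lebesgue almost every point of $A$ is passable.
\item Every $f\in\CC_A$ is a difference of two convex functions.
\item Every $f\in\CC_A$ has finite one-sided directional derivatives at all points.
\end{enumerate}
If $A$ is Lebesgue null, then it is $c$-removable if and only if all its points are free, and also if and only if every $f\in\CC_A$ is locally Lipschitz.
\end{thm1}

Interval thinness corresponds to (b) for trees with a single branch. The equivalence of (a) and (b) rests on the familiar duality between locally concave functions and martingales (see Stolyarov and Zatitskiy \cite{SZ}); we add the defect to account for continuity across $A$.

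The main content of the theorem is that the seemingly much weaker conditions (c) and (e) suffice. Freeness does not require the mass to follow any prescribed direction. It only requires that, along some sequence of scales, the mass is not confined near a hyperplane. Thus a null set fails to be $c$-removable exactly when it acts as a wall at one of its points. Interval thinness in $d$ independent directions makes all points free, so \cite[Theorem~1]{PR} is a special case. The proof uses the contact set method of Alexandrov, Bakelman and Pucci. This method was applied to removability in \cite{CLN,DD}, where an elliptic inequality is assumed to hold across the exceptional set. No such inequality is available here.

One might hope for a simpler description, for instance by means of measures, projections or intersections with lines. The next two theorems show that this hope is unfounded. Let $\KK(X)$ be the space of non-empty compact subsets of $X$ with the Hausdorff metric, and let $\RR\subset\KK(\R^d)$ consist of the $c$-removable ones.

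\begin{thm2}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The family $\RR$ is complete coanalytic. In particular, it is not Borel.
\item For every analytic family $\BB\subset\RR$ there is $K\in\RR$ which cannot be covered by countably many members of $\BB$.
\item For every gauge $\omega$ there is a compact set $K$ which is not $c$-removable, although each $f\in\CC_K$ with modulus of continuity $\omega$ is convex.
\end{enumerate}
\end{thm2}

Properties such as interval thinness, total disconnectedness or the vanishing of a Hausdorff measure define Borel families. By (i), no countable combination of such properties describes $\RR$. By (ii), neither does any condition of the form ``$K$ is a countable union of compact sets with a given Borel property''. For sets of uniqueness of trigonometric series, the analogue of (i) is due to Kaufman and Solovay and that of (ii) to Debs and Saint Raymond \cite{DSR}. Those results are regarded as a negative solution of the classical characterization problem (see \cite{KL}), and they served as our model. Part (iii) with $\omega(t)=t$ shows that removability for Lipschitz functions differs from removability for continuous functions, a possibility raised in \cite{P}.

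Finally, straight segments cannot be eliminated from the characterization.

\begin{thm3}
Let $\Phi$ be a $C^\infty$ diffeomorphism of $\R^d$ which is not affine. Then there is a compact, Lebesgue null, intervally thin set $A$ such that $\Phi(A)$ is not $c$-removable.
\end{thm3}

So no notion of smallness that is invariant under diffeomorphisms can characterize $c$-removability, even among compact null sets.

\section{Notation and basic properties}

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed Euclidean balls, $e_1,\dots,e_d$ for the coordinate vectors, and $|E|$ for Lebesgue measure. Points are sometimes written as $y=(y_1,y')\in\R\times\R^{d-1}$. A function $f$ has \emph{modulus} $\omega$ on $U$ if $|f(x)-f(y)|\leq\omega(|x-y|)$ for $x,y\in U$. Gauges are subadditive, and a continuous function on a compact convex set has some gauge as its modulus.

For an open set $U$, let $\CC_A(U)$ be the set of continuous functions on $U$ that are convex near each point of $U\setminus A$. These functions are convex on all segments in $U\setminus A$. The set $\CC_A(U)$ contains the convex functions and is closed under sums, positive multiples, finite maxima and locally uniform limits.

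We shall often \emph{glue} functions as follows. Let $f\in\CC_A(U)$, let $D\subset U$ be a closed ball, and let $\psi$ be a convex function on $\R^d$ with $f<\psi$ on $\partial D$. Then the function equal to $\max(f,\psi)$ on $D$ and to $\psi$ elsewhere belongs to $\CC_A$.

Clearly, $c$-removable sets are nowhere dense, and their images under affine bijections are $c$-removable.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $A$ is $c$-removable and $U$ is open and convex, then every $f\in\CC_A(U)$ is convex.
\item A closed set covered by countably many $c$-removable sets is $c$-removable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D=\overline B(x,2r)\subset U$ and $|f|<M$ on $D$. Glue $f$ to $\psi(y)=M(2|y-x|/r-3)$. The result lies in $\CC_A$, so it is convex, and it equals $f$ on $B(x,r)$. Hence $f$ is locally convex on $U$, and therefore convex.

(ii) Let $A\subset\bigcup A_n$ with each $A_n$ $c$-removable, and let $f\in\CC_A$. The points near which $f$ is not convex form a closed set $S\subset A$. If $S\neq\emptyset$, Baire's theorem gives an open ball $U$ and $n$ with $\emptyset\neq S\cap U\subset A_n$. Then $f|_U\in\CC_{A_n}(U)$ is convex by (i), a contradiction.
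\end{proof}

\section{Trees of segments}

\begin{lemma}\label{jensen}
Let $U$ be open and convex, let $f\in\CC_A(U)$ have modulus $\omega$ on $U$, and let $T$ be a tree in $U$ with root $x$ which avoids $A$. Then
$$
f(x)\leq\int f\,d\mu_T+\dfc_\omega(T).
$$
\end{lemma}

\begin{proof}
For each inner $s$ the function $f$ is convex on $[x_{s0},x_{s1}]$, whence
$$
f(x_s)\leq\frac{f(x_{s0})+f(x_{s1})}2+\omega\Big(\Big|x_s-\frac{x_{s0}+x_{s1}}2\Big|\Big).
$$
Multiply by $2^{-|s|}$ and add up.
\end{proof}

\begin{lemma}\label{bellman}
Every $c$-removable set $A$ is arboreally thin.
\end{lemma}

\begin{proof}
Fix $x,y,\eps,\omega$ and $\delta$. Let $U$ be the open $\eps$-neighbourhood of $[x,y]$ and put $g(z):=\min(1,\dist(z,\{x,y\})/\eps)$. For $z\in U$ define
$$
F(z):=\inf_T\Big(\int g\,d\mu_T+\dfc_\omega(T)\Big),
$$
where $T$ runs over the trees in $U$ with root $z$ which avoid $A$. The tree consisting of the root alone shows that $0\leq F\leq g$.

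Move the root of a tree from $z$ to $z'$ and keep all its other points. The expression under the infimum changes by at most $\omega(|z-z'|)$ if the tree has a branch, and by at most $|z-z'|/\eps$ otherwise. So $F$ is continuous.

If $[a,b]\subset U\setminus A$, two trees with roots $a$ and $b$ can be joined into one with root $\frac{a+b}2$ and first branch $[a,b]$. Its measure and its defect are the averages of those of the two trees. Thus $F(\frac{a+b}2)\leq\frac12(F(a)+F(b))$, and so $F\in\CC_A(U)$.

By Lemma~\ref{basic}, $F$ is convex. As $F(x)=F(y)=0$, we get $F(\frac{x+y}2)=0$. Hence some admissible tree with root $\frac{x+y}2$ satisfies $\int g\,d\mu_T+\dfc_\omega(T)<\min(\eps,\delta)$. It is as required, because $g=1$ outside $B(x,\eps)\cup B(y,\eps)$.
\end{proof}

\begin{lemma}\label{local}
If $A$ is arboreally thin, then all points are free and passable.
\end{lemma}

\begin{proof}
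Fix $x\in\R^d$, $v\in S^{d-1}$, $r>0$ and a gauge $\omega$, and put $x^\pm:=x\pm\frac r2v$. For small $\eta>0$ take a tree $T$ in the $\eta$-neighbourhood of $[x^-,x^+]$ which has root $x$, avoids $A$, gives mass at least $1-\eta$ to $B(x^-,\eta)\cup B(x^+,\eta)$, and has defect less than $\eta$ for the gauge $\omega(t)+t$. Let $m:=\mu_T(B(x^+,\eta))$. Lemma~\ref{jensen} for the function $\langle\,\cdot-x,v\rangle$ yields
$$
0\leq\Big(\frac r2+\eta\Big)-r(1-\eta-m)+\eta .
$$
So $m\geq\frac14$ once $\eta$ is small. It follows that $H(x,v,\frac r4)$ is $\frac14$-accessible from $x$ inside every tube $\{y\in B(x,r):\dist(y,x+\R v)<\eps r\}$. This gives both properties with $\kappa=\frac14$.
\end{proof}

\section{Contact sets}

The following property will take the place of an elliptic inequality.

\begin{definition}
A continuous function $f$ is \emph{tame at $x$} if the following holds. Whenever $\ell$ is affine with $\ell(x)=f(x)$, $M>0$, and $h\geq0$ is a convex function on $\R^d$ such that
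\begin{equation}\label{touch}
f(y)+h(y)\leq\ell(y)+M|y-x|^2\quad\text{for all $y$ near $x$,}
\end{equation}
we have $\liminf_{r\to0+}r^{-2}\sup_{B(x,r)}h<\infty$.
\end{definition}

\begin{lemma}\label{contact}
Let $f\in\CC_A$ be non-convex and tame at every point of $A$. Then there are $v\in S^{d-1}$, numbers $M\geq\alpha>0$ and $\rho>0$, and a compact set $Z\subset A$ with $|Z|>0$, such that for each $x\in Z$ some affine function $\ell_x$ satisfies $\ell_x(x)=f(x)$ and
\begin{equation}\label{saddle}
f(y)\leq\ell_x(y)-\alpha\langle y-x,v\rangle^2+M\dist(y,x+\R v)^2,\qquad y\in B(x,\rho).
\end{equation}
In particular, $|A|>0$.
\end{lemma}

\begin{proof}
After applying an isometry and subtracting an affine function, we have $f(0)=f(be_1)=0$ and $f(ae_1)=3m>0$ for some $0<a<b$. Put $v:=e_1$ and $D:=[0,b]\times\{|y'|\leq\delta\}$, with $\delta>0$ so small that $f<m$ on both bases of this cylinder. Choose $0<\alpha<m/b^2$ and set
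$$
q(y):=-\alpha y_1^2+M|y'|^2,\qquad u:=f-q.
$$
For $M\geq\alpha$ large enough we have $u<2m$ on $\partial D$, while $u(ae_1)\geq3m$.

Let $P:=\overline B(0,m/\diam D)$. For $p\in P$, let $L_p$ be the least affine function with gradient $p$ such that $L_p\geq u$ on $D$. Call $x\in D$ a \emph{contact point of slope $p$} if $L_p(x)=u(x)$. Every $p\in P$ has a contact point. The set $Z$ of all contact points is compact, and it misses $\partial D$ because $L_p\geq2m$ on $D$. Put $\rho:=\dist(Z,\partial D)$.

Let $x$ be a contact point of slope $p$. Then $L_p(y)+q(y)=\ell_x(y)+q(y-x)$ for an affine function $\ell_x$ with $\ell_x(x)=f(x)$, and $u\leq L_p$ gives \eqref{saddle}. In particular $f$ is not convex near $x$, so $Z\subset A$.

It remains to prove that $|Z|>0$. The function $\Gamma:=\inf_{p\in P}L_p$ is finite and concave on $\R^d$, and $\Gamma\geq u$ on $D$. For $x$ and $p$ as above, $h:=L_p-\Gamma$ is convex and non-negative. On $D$ we have $f+h\leq L_p+q$, so \eqref{touch} holds with $\ell=\ell_x$. By tameness there are $N\in\N$ and arbitrarily small $r>0$ with $h\leq Nr^2$ on $B(x,2r)$.

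Fix such an $r$, and let $\tilde x\in B(x,r)$ be a contact point of slope $\tilde p$. The affine function $L_p-L_{\tilde p}$ is at most $h$ everywhere and equals $h(\tilde x)\geq0$ at $\tilde x$. Moving from $\tilde x$ by the distance $r$ in the direction of its gradient, we obtain
\begin{equation}\label{slopes}
|p-\tilde p|\leq Nr.
\end{equation}

Let $Z_N$ be the set of those $x\in Z$ for which the above works with the constant $N$, so that $Z=\bigcup Z_N$. Let $O\supset Z$ be open. For each $x\in Z_N$ choose a radius $r_x<1$ as above with $B(x,r_x)\subset O$. By the $5r$-covering lemma, $Z_N$ is covered by countably many of the balls $B(x,r_x)$ such that the corresponding balls $B(x,r_x/5)$ are disjoint. By \eqref{slopes}, the set of slopes of points of $Z_N$ has outer measure at most $(5N)^d|O|$. If $Z$ were null, $P$ would thus be a countable union of null sets, which is absurd.
\end{proof}

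\begin{lemma}\label{tame}
Each of the following conditions implies that $f\in\CC_A$ is tame at $x$.
\begin{enumerate}[\rm(i)]
\item $f$ is convex on $d$ lines through $x$ with linearly independent directions.
\item The point $x$ is free.
\item Every $g\in\CC_A$ satisfies $g(x+te_i)-g(x)=O(|t|)$ as $t\to0$, for $i=1,\dots,d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell,M,h$ satisfy \eqref{touch}. We may assume that $x=0$ and $\ell=0$, so $f(0)=0$. We consider only radii $r<1$ for which \eqref{touch} holds on $\overline B(0,r)$.

(i) On each of the given lines $f$ is convex, vanishes at $0$, and is at most $M|y|^2$ near $0$. So its derivative along the line vanishes at $0$, and $f\geq0$ on the line. Hence $h(y)\leq M|y|^2$ on these lines near $0$. Convexity of $h$ now gives $\sup_{B(0,r)}h=O(r^2)$.

(ii) Take $\kappa$ and $r$ from the definition of a free point, and let the gauge $\omega$ be a modulus of $f$ on $B(0,1)$. For $v\in S^{d-1}$ choose a tree $T$ in $B(0,r)$ with root $0$ which avoids $A$ and has $\dfc_\omega(T)<r^2$ and $\mu_T(H(0,v,\kappa r))\geq\kappa$. By Lemma~\ref{jensen},
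$$
\int h\,d\mu_T\leq Mr^2-\int f\,d\mu_T\leq(M+1)r^2.
$$
Thus the convex set $\{h\leq(M+1)r^2/\kappa\}$ meets $H(0,v,\kappa r)$ for every $v$. By the separation theorem it contains $B(0,\kappa r)$. Since $r$ can be arbitrarily small, $f$ is tame at $0$.

(iii) With the topology of locally uniform convergence, the cone $\CC_A$ is completely metrizable. It is the union of the closed sets
$$
\mathcal F_N:=\{g\in\CC_A:|g(te_i)-g(0)|\leq N|t|\text{ for }|t|\leq1,\ i=1,\dots,d\},\qquad N\in\N.
$$
By Baire's theorem there are $N$, $g_0\in\mathcal F_N$, $R>1$ and $\delta>0$ such that $g_0+g\in\mathcal F_N$ whenever $g\in\CC_A$ and $|g|\leq\delta$ on $B(0,R)$. With $C:=2N/\delta$, homogeneity gives
\begin{equation}\label{ub}
|g(te_i)-g(0)|\leq C|t|\sup_{B(0,R)}|g|,\qquad g\in\CC_A,\ |t|\leq1.
\end{equation}

We have $f/(Mr^2)\leq1$ on $\overline B(0,r)$. So on this ball we can glue $f/(Mr^2)$ to $\psi(y):=4|y|/r-2$. The resulting $g\in\CC_A$ satisfies $g(0)=0$ and $|g|\leq4R/r$ on $B(0,R)$. Put $\gamma:=\min(\frac14,\frac1{8CR})$; this number does not depend on $r$. At the points $y=\pm\gamma re_i$, \eqref{ub} gives $g(y)>-1\geq\psi(y)$. Therefore $f(y)=Mr^2g(y)>-Mr^2$, and $h(y)\leq2Mr^2$ by \eqref{touch}. By convexity, $h\leq2Mr^2$ on $B(0,\gamma r/\sqrt d)$.
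\end{proof}

\begin{proof}[Proof of Theorem~1]
Lemmas~\ref{bellman} and~\ref{local} give (a)$\Rightarrow$(b)$\Rightarrow$(c), and the implications (a)$\Rightarrow$(d)$\Rightarrow$(e) are obvious.

Suppose that (c) or (e) holds and that some $f\in\CC_A$ is not convex. By Lemma~\ref{tame}, $f$ is tame at every point of $A$. Take $v,\alpha,M,\rho$ and $Z$ from Lemma~\ref{contact}. We derive a contradiction in both cases.

Assume (c). As $|Z|>0$, there is a passable point $x\in Z$. Let $\kappa$ correspond to $x$ and $v$, choose $\eps\in(0,\rho)$ with $M\eps^2<\alpha\kappa^3$, and take the corresponding $r<\eps$. Apply Lemma~\ref{jensen} to $f-\ell_x$ and to the trees given by passability, letting their defects tend to $0$. By \eqref{saddle} we get
$$
0\leq-\alpha\kappa^3r^2+M\eps^2r^2<0,
$$
which is impossible.

Assume (e). By Fubini's theorem some line parallel to $v$ meets $Z$ in an uncountable set. After an isometry we may thus suppose that $v=e_1$, $0\in Z$ and $x_k:=t_ke_1\in Z$ for $k\in\N$, where $t_1<\rho$ and $0<t_{k+1}\leq t_k/4$. The balls $D_k:=\overline B(x_k,t_k/2)$ are pairwise disjoint, and
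$$
|y|-y_1=\frac{|y'|^2}{|y|+y_1}\geq\frac{|y'|^2}{3t_k},\qquad y\in D_k.
$$
Put $\beta:=\alpha/(25M)$ and
$$
f_k(y):=y_1+\beta t_k+\frac{f(y)-\ell_{x_k}(y)}{6Mt_k}.
$$
Then $f_k\in\CC_A$. For $y\in D_k$, \eqref{saddle} and $\alpha\leq M$ give
$$
f_k(y)-|y|\leq\beta t_k-\frac{\alpha(y_1-t_k)^2}{6Mt_k}-\frac{|y'|^2}{6t_k}
\leq\beta t_k-\frac{\alpha|y-x_k|^2}{6Mt_k}.
$$
The right-hand side is negative on $\partial D_k$. Define $g(y):=\max(f_k(y),|y|)$ for $y\in D_k$, $k\in\N$, and $g(y):=|y|$ elsewhere. Since $0\leq g(y)-|y|\leq\beta t_k$ on $D_k$, the function $g$ is continuous also at the origin. As $0\in A$, we have $g\in\CC_A$. However,
$$
g(0)=0,\qquad g(t_ke_1)=(1+\beta)t_k,\qquad g(\tfrac12t_ke_1)=\tfrac12t_k .
$$
So $g$ has no one-sided derivative at $0$ in the direction $e_1$, contrary to (e).

Finally, let $|A|=0$. Then the second half of (c) is vacuous. If all $f\in\CC_A$ are locally Lipschitz, they are tame by Lemma~\ref{tame}(iii) and hence convex by Lemma~\ref{contact}. The converse is clear.
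\end{proof}

\section{Descriptive complexity}

The proof of Theorem~2 needs two constructions. The first is a removable set that separates the space. Fix $w\in C^1(\R)$ such that $|w'|\leq\frac12$ and $w'$ has unbounded variation on every interval; for example, let $w'$ be nowhere differentiable. (Thus the remark in \cite{PR} that smooth curves are not removable requires more than $C^1$ smoothness.)

\begin{lemma}\label{wall}
The set $G:=\{y\in\R^d:y_2=w(y_1)\}$ is $c$-removable.
\end{lemma}

\begin{proof}
First let $d=2$ and $f\in\CC_G$. We claim that $f$ is convex on vertical lines. The function $\varphi_s(t):=f(s,w(s)+t)-f(s,w(s))$ is continuous, and convex on both $(-\infty,0]$ and $[0,\infty)$. Suppose that $\varphi_{s_0}$ is not convex. Then its right derivative at $0$ is smaller than its left derivative (infinite values are allowed). So there are $\tau>0$ and $c_1<c_2$ such that
$$
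\varphi_s(\tau)<c_1\tau\quad\text{and}\quad\varphi_s(-\tau)<-c_2\tau
$$
for $s=s_0$, and hence for all $s$ in an open interval $I\ni s_0$. We may assume that $\osc_Iw<\tau$. Let $c\in\{c_1,c_2\}$. Convexity on the half-lines gives $\varphi_s(t)\leq ct$ for $s\in I$ and $|t|\leq\tau$, that is,
\begin{equation}\label{ridge}
u_c(s):=f(s,w(s))-cw(s)\geq f(s,t)-ct\qquad\text{if }s\in I,\ |t-w(s)|\leq\tau.
\end{equation}

Take $a<b$ in $I$. Let $\ell_0$ be the affine function agreeing with $w$ at $a$ and $b$, let $p\in(a,b)$ maximize $|w-\ell_0|$ on $[a,b]$, and put $\ell:=\ell_0+w(p)-\ell_0(p)$. Then $\ell-w$ does not change sign on $[a,b]$, so arbitrarily small vertical translates of the graph of $\ell|_{[a,b]}$ miss $G$. Consequently $s\mapsto f(s,\ell(s))-c\ell(s)$ is convex on $[a,b]$. This function equals $u_c$ at $p$. It is at most $u_c$ at $a$ and $b$ by \eqref{ridge}, since $|w(p)-\ell_0(p)|<\tau$.

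Thus every chord of $u_c|_I$ has an interior point lying on or above the graph. This forces the continuous function $u_c$ to be convex on $I$: if it exceeded some chord, a maximal interval on which it does so would give a chord with no such point. So $(c_2-c_1)w=u_{c_1}-u_{c_2}$ is a difference of convex functions on $I$, and $w'$ has locally bounded variation there. This contradiction proves the claim. Note that the bound on $|w'|$ was not used.

The shear $(y_1,y_2)\mapsto(y_1-y_2,y_2)$ makes the direction $(1,1)$ vertical. It maps $G$ onto the graph of a function $\tilde w\in C^1(\R)$ with $\tilde w'(s-w(s))=w'(s)/(1-w'(s))$. So $\tilde w'$ also has unbounded variation on every interval, and by the claim $f$ is convex in the direction $(1,1)$ as well. Since $|G|=0$, Lemmas~\ref{tame}(i) and~\ref{contact} show that $f$ is convex.

If $d>2$, the planar case shows that $f\in\CC_G$ is convex on every $2$-plane which projects bijectively onto the first two coordinates. The segments lying in such planes are dense among all segments, so $f$ is convex.
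\end{proof}

The second construction spreads copies of a given set densely without destroying removability. It relies on the fact that very small holes can be filled at a small cost.

\begin{lemma}\label{fill}
For each $\theta>0$ there is $\eta(\theta)\in(0,\frac18)$ with the following property. If $f:B(0,1)\to[-1,1]$ is locally convex outside $\overline B(0,\eta(\theta))$, then there is a convex function $g$ on $B(0,1)$ such that $g(y)=f(y)+\theta|y|$ for $|y|\geq\frac12$. Any such $g$ satisfies $|g-f|\leq2(\osc f+\theta)$.
\end{lemma}

\begin{proof}
Suppose that $f_k$ is a counterexample to the first assertion for the radius $1/k$. Uniformly bounded convex functions are locally equi-Lipschitz. So, passing to a subsequence, we may assume that $f_k$ converges locally uniformly on $B(0,1)\setminus\{0\}$ to a locally convex function $\varphi$. By Theorem~TT, $\varphi$ extends to a convex function on $B(0,1)$. For large $k$, the function $f_k(y)+\theta|y|$ is smaller than $\varphi(y)+\frac\theta3$ when $|y|=\frac14$, and larger when $|y|=\frac12$. Let $g$ equal $\varphi+\frac\theta3$ for $|y|\leq\frac14$, equal $f_k+\theta|\cdot|$ for $|y|\geq\frac12$, and equal the maximum of the two in between. Then $g$ is locally convex, hence convex, contrary to the choice of $f_k$.

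For the estimate, put $m:=\inf f$ and $M:=\sup f+\theta$. Then $m\leq g\leq M$ on $\{\frac12\leq|y|<1\}$, so $g\leq M$ everywhere. If $0<|y|<\frac12$ and $z:=y/(2|y|)$, then $g(y)\geq2g(z)-g(2z-y)\geq2m-M$. By continuity this bound also holds at $0$. Hence $|g-f|\leq2(M-m)$.
\end{proof}

\begin{lemma}\label{spread}
For every $L\in\RR$ there is $K\in\RR$ such that each non-empty relatively open subset of $K$ contains a homothetic copy of $L$.
\end{lemma}

\begin{proof}
Let $\sigma$ range over finite sequences of positive integers, and fix $\eps_\sigma>0$ with $\sum_{|\sigma|=n}\eps_\sigma\leq2^{-n}$. Start with $D'_\emptyset:=\overline B(0,1)$. Given a closed ball $D'_\sigma$, place a homothetic copy $L_\sigma$ of $L$ in its interior. As $L_\sigma$ is nowhere dense, there are distinct points $z_{\sigma i}\in\inte D'_\sigma\setminus L_\sigma$, $i\in\N$, whose set of accumulation points is exactly $L_\sigma$. Choose pairwise disjoint balls
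$$
D_{\sigma i}:=\overline B(z_{\sigma i},\rho_{\sigma i})\subset\inte D'_\sigma\setminus L_\sigma,\qquad0<\rho_{\sigma i}\leq\eps_{\sigma i}.
$$
Put $\theta_{\sigma i}:=\eps_{\sigma i}\rho_{\sigma i}$ and $D'_{\sigma i}:=\overline B(z_{\sigma i},\eta(\theta_{\sigma i})\rho_{\sigma i})$.

For $n\geq1$ let $F_n:=\bigcup_{|\sigma|<n}L_\sigma$. By induction, $F_n$ is compact, and the balls $D_\sigma$ with $|\sigma|=n$ form a disjoint, locally finite family in $\R^d\setminus F_n$. Hence the sets $F_n\cup\bigcup_{|\sigma|=n}D'_\sigma$ are compact. They decrease, and their intersection $K$ contains all $L_\sigma$. A point of $K$ lies either in some $L_\sigma$ or in balls $D'_\sigma$ of all generations. In both cases each of its neighbourhoods contains some $D_\tau$, and so some $L_\tau$.

It remains to show that every $f\in\CC_K$ is convex. We may assume that $|f|\leq1$ on $\overline B(0,1)$. Fix $n\geq1$. For $|\sigma|=n$, Lemma~\ref{fill} gives, after rescaling, a convex function $g_\sigma$ on $\inte D_\sigma$ such that $b_\sigma:=g_\sigma-f-\eps_\sigma|\cdot-z_\sigma|$ has compact support in $\inte D_\sigma$ and
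\begin{equation}\label{error}
|b_\sigma|\leq2\osc_{D_\sigma}f+3\theta_\sigma.
\end{equation}
Extend $b_\sigma$ by zero and put
$$
f_n:=f+\sum_{|\sigma|=n}\big(\eps_\sigma|\cdot-z_\sigma|+b_\sigma\big).
$$
The supports of these $b_\sigma$ are disjoint, $f$ is uniformly continuous on $\overline B(0,1)$, and $\rho_\sigma\leq\eps_\sigma$. So \eqref{error} implies that $f_n$ is continuous and that $f_n\to f$ pointwise.

On $\inte D_\sigma$, $|\sigma|=n$, the function $f_n$ is the sum of $g_\sigma$ and a convex function. Any other point outside $F_n$ lies outside $K$, and near it $f_n$ is the sum of $f$ and a convex function. Thus $f_n\in\CC_{F_n}$. By Lemma~\ref{basic}(ii) the set $F_n$ is $c$-removable. Hence each $f_n$ is convex, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Let $\Delta\subset[0,1]$ be the ternary Cantor set. By Hurewicz's theorem \cite[Theorem~27.5]{K}, the countable members of $\KK(\Delta)$ form a complete coanalytic set; in particular, this set is not analytic. For $E\in\KK(\Delta)$ put
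$$
K_E:=\{y\in\R^d:y_2-w(y_1)\in E,\ 0\leq y_i\leq1\text{ for }i\neq2\}.
$$
The map $E\mapsto K_E$ is continuous, and
\begin{equation}\label{reduction}
K_E\in\RR\iff E\text{ is countable}.
\end{equation}
Indeed, if $E$ is countable, then $K_E$ is covered by countably many translates of $G$, and Lemmas~\ref{wall} and~\ref{basic}(ii) apply. Otherwise $E$ carries a non-atomic probability measure $\nu$. Consider $y\mapsto\nu((-\infty,y_2-w(y_1)])$ on $U:=\{y:0<y_i<1\text{ for }i\neq2\}$. This function is continuous and locally constant off $K_E$. It is not convex, being bounded and non-constant on lines parallel to $e_2$. So $K_E\notin\RR$ by Lemma~\ref{basic}(i).

(i) The set $\{(K,f):f\in\CC_K\}$ is closed in $\KK(\R^d)\times C(\R^d)$, because a closed ball which misses $K$ also misses all compact sets near $K$. The non-convex functions form an open subset of the Polish space $C(\R^d)$. Hence the complement of $\RR$ is analytic. Completeness follows from \eqref{reduction}.

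(ii) The sets $E\in\KK(\Delta)$ for which some member of $\BB$ contains a homothetic copy of $K_E$ form an analytic family. By \eqref{reduction} they are all countable, so the family omits some countable $E$. Apply Lemma~\ref{spread} to $L=K_E$. If the resulting $K$ were covered by countably many members of $\BB$, then by Baire's theorem one of them would contain a non-empty relatively open subset of $K$. It would then contain a homothetic copy of $K_E$, contrary to the choice of $E$.

(iii) By the Arzel\`a--Ascoli theorem, the non-convex functions with modulus $\omega$ on $\R^d$ that vanish at $0$ form a $\sigma$-compact subset of $C(\R^d)$. Hence the family of those $E$ for which $\CC_{K_E}$ contains such a function is $F_\sigma$. By \eqref{reduction} it consists of uncountable sets, and being Borel it omits some uncountable $E$. Take $K:=K_E$.
\end{proof}

\section{Curved tunnels}

A straight tunnel through $A$ forces convexity along it. We now show that a sufficiently narrow curved tunnel forces nothing. The next lemma is an elementary statement in the spirit of holonomic approximation \cite{EM}. The idea of opening tunnels one at a time, leaving the function unchanged in the earlier ones, comes from \cite{P}.

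\begin{lemma}\label{tunnel}
Let $g\in C^\infty(\R^d)$ have positive definite Hessian on a compact set $F$, and let $\eps>0$. Let $X$ be either a totally disconnected compact set, or a compact smooth embedded arc containing no non-degenerate segment. Then there is $\tilde g\in C^\infty(\R^d)$ such that $|\tilde g-g|<\eps$, $\tilde g=g$ near $F$, and $D^2\tilde g>0$ on $X$.
\end{lemma}

\begin{proof}
Let $X$ be totally disconnected. Split it into disjoint compact sets $X_0,\dots,X_m$ so that $D^2g>0$ on $X_0$, while $X_1,\dots,X_m$ miss $F$ and have small diameters. For $i\geq1$ pick $a_i\in X_i$ and a smooth function $\chi_i:\R^d\to[0,1]$ equal to $1$ near $X_i$. We can arrange that the supports of the $\chi_i$ are disjoint, miss $F\cup X_0$, and have diameters as small as we wish. Then we may take
$$
\tilde g:=g+\sum_{i=1}^m\chi_i\cdot\big(g(a_i)+|\cdot-a_i|^2-g\big).
$$

Now let $X$ be an arc, with unit tangent $\tau$ and curvature vector $k$. The set $\{k=0\}$ is compact and totally disconnected, so by the first part we may assume that $D^2g>0$ on it. Let $X'$ be the compact set of points of $X$ where $D^2g$ is not positive definite. Then $X'\cap F=\emptyset$ and $k\neq0$ on $X'$. Choose smooth functions $\chi,\tilde\chi\geq0$ with compact supports disjoint from $F$, such that $\chi=1$ on $X'$ and $\tilde\chi=1$ on $\supp\chi$. Let $\pi$ be the nearest point projection onto a slightly longer arc; it is smooth near $X$. Near $X$ define
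$$
\varphi(y):=-\chi(y)\langle k(\pi(y)),y-\pi(y)\rangle,\qquad\psi(y):=\tilde\chi(y)|y-\pi(y)|^2.
$$

On $X$ we have $\varphi=0$ and $\nabla\varphi=-\chi k$. Differentiating twice along $X$ gives $D^2\varphi(\tau,\tau)=\chi|k|^2$. So for large $M$ we have $D^2(g+M\varphi)(\tau,\tau)>0$ on all of $X$.

On $X$ the Hessian of $\psi$ is $2\tilde\chi$ times the orthogonal projection onto $\tau^\bot$. So for large $N$ the Hessian of $g+M\varphi+N\psi$ is positive definite on the compact set $X\cap\supp\chi$. On the rest of $X$ it is at least $D^2g>0$.

Finally, $M\varphi+N\psi$ vanishes on $X$. We may therefore take $\tilde g:=g+\zeta\cdot(M\varphi+N\psi)$, where $\zeta:\R^d\to[0,1]$ is smooth, equals $1$ near $X$, and is supported in a sufficiently small neighbourhood of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Put $Q(x,v):=D\Phi(x)v\wedge D^2\Phi(x)(v,v)$. For $v\neq0$, the curve $t\mapsto\Phi(x+tv)$ has zero curvature at $t=0$ exactly when $Q(x,v)=0$. If $Q$ vanished identically, $\Phi$ would map lines onto lines, and it would be affine by the fundamental theorem of affine geometry. So there is an open ball $B$ such that $Q(x,\cdot)$ is a non-zero polynomial map for every $x\in B$. In particular, $\{Q\neq0\}$ is open and dense in $B\times\R^d$.

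For fixed $t$ the map $(a,b)\mapsto(a+t(b-a),b-a)$ is a linear isomorphism. By Baire's theorem there is thus a dense sequence of pairs $(a_j,b_j)\in B\times B$ such that $Q(a_j+t(b_j-a_j),b_j-a_j)\neq0$ for all rational $t\in[0,1]$. The arcs $\Phi([a_j,b_j])$ contain no non-degenerate segments. Let $X_1,X_2,\dots$ list these arcs together with countably many compact subsets of $(\R\setminus\mathbb Q)^d$ whose union has full measure in $\R^d$.

Fix a closed ball $D\subset B$ and an open ball $U\subset\Phi(D)$. Put $g_0(y):=-|y|^2$ and $F_0:=\emptyset$. Choose $\eps>0$ so that no function $g$ with $|g-g_0|\leq\eps$ is convex on $U$. Using Lemma~\ref{tunnel}, we find inductively smooth functions $g_n$ and compact neighbourhoods $F_n$ of $F_{n-1}\cup X_n$ such that
$$
|g_n-g_{n-1}|<2^{-n}\eps,\qquad g_n=g_{n-1}\text{ near }F_{n-1},\qquad D^2g_n>0\text{ on }F_n.
$$
The uniform limit $g$ of the $g_n$ is continuous and is not convex on $U$. It equals $g_n$ on $F_n$, so it is locally convex on $V:=\bigcup_n\inte F_n$.

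Let $A:=D\setminus\Phi^{-1}(V)$. This set is compact and null. Since $U\setminus\Phi(A)\subset V$, Lemma~\ref{basic}(i) shows that $\Phi(A)$ is not $c$-removable.

To see that $A$ is intervally thin, let $x,y\in\R^d$ and let $L$ be a line through both points. We may assume that $L$ meets $D$. Choose $a,b\in L\cap(B\setminus D)$ with $L\cap D\subset[a,b]$. If $(a_j,b_j)$ is close enough to $(a,b)$, the line through $a_j$ and $b_j$ passes as near to $x$ and $y$ as we wish. It meets $D$ only within $[a_j,b_j]\subset\Phi^{-1}(V)$, so it misses $A$.
\end{proof}

\section{Open problems}

The sets $K_E$ used for Theorem~2 separate the space locally. This leaves open the setting considered by Pasqualini.

\begin{problem}
Do the totally disconnected members of $\RR$ form a Borel family?
\end{problem}

For the same reason, our construction says nothing about functions that are not assumed to be continuous across the exceptional set.

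\begin{problem}
Is the family of compact sets with the extension property from Theorem~TT Borel?
\end{problem}

By Lemma~\ref{basic}(ii), piecewise affine homeomorphisms preserve $c$-removability. So some smoothness is needed in Theorem~3.

\begin{problem}
Which homeomorphisms of $\R^d$ preserve $c$-removability?
\end{problem}

\end{document}
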